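\documentclass[reqno]{amsart}
\usepackage{amssymb,bbm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\id}{\mathbbm 1}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline{\lambda}}
\newcommand{\ups}{\upsilon}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Inverse Spectral Theory for Matrix Strings]{Inverse Spectral Theory for Matrix Strings with Distributional Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the inverse spectral problem for the matrix string $-u''=\la B'u+\la^2\ups u$ on a half-line, a $2d\times2d$ first-order system with measure coefficients.
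For $d=1$ the theorems of Krein, de Branges, and Eckhardt and Kostenko put such strings in one-to-one correspondence with their Weyl functions.
We show what becomes of this correspondence for $d\geq2$.
It is still onto: every matrix Herglotz-Nevanlinna function without mass at zero is the Weyl function of a string.
It is one-to-one generically, and also on strings with $H^1$ coefficients and positive definite density, whose wave speeds may vary and cross.
A sum rule turns it into a bijection between strings of finite energy and functions of finite entropy.
But it is not one-to-one in general: Krein's uniqueness theorem is false for every $d\geq2$.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the inverse spectral problem for the first-order system
\begin{equation}\label{sys}
J\phi'=\la w\phi,\qquad
J=\begin{pmatrix}0&-\id\\ \id&0\end{pmatrix},\qquad
w=\begin{pmatrix}B^2+\ups&-B\\ -B&\id\end{pmatrix}
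\end{equation}
on $[0,\infty)$.
All blocks are $d\times d$, the function $B$ is Hermitian and locally square integrable, and $\ups$ is a non-negative measure.
The upper half $u$ of $\phi$ satisfies $-u''=\la B'u+\la^2\ups u$, so we call $w$ a \emph{string}, and a \emph{Krein string} if $B=0$.
Ghatasheh and Weikard \cite{GW} showed that systems with measure coefficients have a spectral transformation governed by a matrix Herglotz-Nevanlinna function.\footnote{Appendix \ref{app} lists what we need about these functions.}
For \eqref{sys} with the condition $u(0)=0$ the relevant function is the Weyl function $m$.
We ask which functions $m$ occur and whether $m$ determines $w$.
The answers are as follows.
\begin{enumerate}
\item Every $d\times d$ Herglotz-Nevanlinna function whose measure has no atom at $0$ is the Weyl function of a string, and every odd one is the Weyl function of a Krein string. Generically there is only one such string (Theorem \ref{t:exist}).
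\item Strings with $\ups=S^2$, where $S>0$ and $\zeta=B+iS$ is locally in $H^1$, are distinguished from each other by their Weyl functions (Theorem \ref{t:local}). With $s_j$ the eigenvalues of $S$ and matrix entries taken in an eigenbasis of $S$, we have
$$\qquad\int_0^\infty\sum_{j,k}\frac{|(\zeta')_{jk}|^2}{2s_js_k(s_j+s_k)}\,dx
=\frac1\pi\int_{\bb R}\log\frac{|\det(m(t)-\zeta(0)^*)|^2}{\det(2\Im m(t))\det(2S(0))}\,dt.$$
If an integral like the one on the right is finite, then $m$ comes from exactly one string among all strings, and this string is of the kind just described (Theorem \ref{t:sum}).
\item For every $d\geq2$ there are different real Krein strings with the same Weyl function (Theorem \ref{t:ex}).
\end{enumerate}

The subject begins in 1894 with the continued fractions of Stieltjes \cite{Stieltjes}.
In 1952 Krein \cite{Krein} passed from these to arbitrary mass distributions and showed that scalar strings correspond bijectively to their spectral functions, see Kac and Krein \cite{KK} and Dym and McKean \cite{DM}.
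In the 1960s de Branges \cite{dB} obtained the analogous theorem for real $2\times2$ canonical systems, with uniqueness coming from his ordering theorem for spaces of entire functions.
In 2016 Eckhardt and Kostenko \cite{EK} proved it for generalized indefinite strings, which include the case $d=1$ of \eqref{sys}.

Less is known for larger systems.
Potapov's theorem \cite{Potapov} of 1955 produces a canonical system from given data but does not control any block of $w$.
Its discrete relatives lead to Stieltjes strings whose lengths are themselves matrices, see Dyukarev \cite{Dyukarev}.
Some normalization is needed for uniqueness, because the summands of a direct sum can be reparametrized independently.
Arov and Dym \cite{AD12} supply one by adding a chain of pairs of inner functions to the data.
The uniqueness theorems of Gesztesy and Simon \cite{GS} for matrix Schr\"odinger operators and of Lesch and Malamud \cite{LM} for Dirac-type systems concern equations whose wave speeds are known constants.
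Smooth systems with two speeds were studied by Belishev, Blagovestchenskii, and Ivanov \cite{BBI}, and Weyl functions of a class of systems related to matrix strings by Sakhnovich \cite{Sakhnovich}.

Prescribing the lower right block of $w$, as in \eqref{sys}, is Krein's own normalization.
A count of parameters suggests that it is the right one for matrices too: a real point mass of rank one has $d+1$ parameters, and so has an eigenvalue together with its residue.
We know of no earlier existence or uniqueness theorem in this normalization for general matrix measures.

Two difficulties are absent when $d=1$.
The first is that there is no ordering theorem.
The second is that the string has $d$ wave speeds, which are among the unknowns and may cross, so that no change of variables makes them constant.
We replace both tools by an energy estimate for the Riccati equation, which never diagonalizes $S$.
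The example in Section \ref{s:ex} shows that no general substitute for the ordering theorem can give uniqueness.

Several ingredients are borrowed.
Approximation by Stieltjes strings is classical.
For $d=1$ and $B=0$ the sum rule is the nonlinear Plancherel identity of Sylvester, Winebrenner, and Gylys-Colwell \cite{SWG}.
Deducing regularity from a step-by-step sum rule and semicontinuity goes back to Killip and Simon \cite{KS}.
The entropy $K$ and its monotonicity along the system are taken from Bessonov and Denisov \cite{BD}, who treat $d=1$.
Lemma \ref{l:type} is one half of the Krein-de Branges formula for the exponential type.
We do not have a necessary and sufficient condition for uniqueness.
In particular, we do not know whether it holds for all bounded and uniformly positive densities.

Finally, some notation.
For a matrix $A$ we write $\|A\|$ for its operator norm, $|A|$ for its Hilbert-Schmidt norm, and $A=\Re A+i\Im A$ with $\Re A$ and $\Im A$ Hermitian.
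The set of $d\times d$ matrices with $\Im A>0$ is $\bb H$, and the open upper half-plane is $\bb C_+$.
We always write $\la=t+iy$.
Locally integrable functions are identified with the measures they generate, and derivatives are taken in the sense of distributions.
The letters $C$ and $c$ denote positive constants which may change from line to line.

\section{Strings and their Weyl functions}\label{s:weyl}
\subsection{The Weyl function}
The following assumption is in force throughout.
\begin{hyp}
$B$ is a Hermitian $d\times d$ matrix function which is locally square integrable on $[0,\infty)$, and $\ups$ is a non-negative $d\times d$ matrix measure on $[0,\infty)$ which is finite on compact sets.
\end{hyp}

Thus the strings are exactly the non-negative measures $w$ with lower right block $\id$ and a Hermitian off-diagonal block.
With $\phi=(u,p)$ the system reads
\begin{equation}\label{up}
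u'=\la(p-Bu),\qquad p'=Bu'-\la\ups u.
\end{equation}
The function $u$ is continuous.
We take $p$ to be left-continuous, so that $p(0)$ is the value before a possible atom of $\ups$ at $0$ acts.
Since $J^{-1}w(\{x\})$ has square zero, initial value problems are uniquely solvable for every $\la$ and their solutions are entire in $\la$, see \cite[Section 2]{GW}.

For $\la\neq0$ the flux $F=\Im(u^*p)$ of a solution satisfies
\begin{equation}\label{flux}
F'=-y\,\phi^*w\phi=-y\big(|\la|^{-2}|u'|^2+u^*\ups u\big),
\end{equation}
and $F=\Im(u^*u'/\la)$ almost everywhere.
If $(\hat u,\hat p)$ is a solution for $\ol$, then the Wronskian $\hat u^*p-\hat p^*u$ is constant and equals $(\hat u^*u'-\hat u^{\prime*}u)/\la$ almost everywhere.
A function with square integrable derivative is $O(\sqrt x)$.
Therefore
\begin{equation}\label{decay}
\operatorname*{ess\,lim\,inf}_{x\to\infty}\big(|\hat u||u'|+|\hat u'||u|\big)=0\quad\text{if }u',\hat u'\in L^2(0,\infty).
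\end{equation}

\begin{lem}\label{l:weyl}
Let $\la$ be non-real.
A solution satisfies $\int\phi^*w\phi<\infty$ if and only if $yF\geq0$ everywhere, and then $F$ tends to $0$ at infinity.
There is a matrix $m(\la)$ such that these solutions are exactly those with $p(0)=m(\la)u(0)$.
The function $m$ is a Herglotz-Nevanlinna function with $m(\ol)=m(\la)^*$.
\end{lem}

\begin{proof}
Let $y>0$, the other case being the same up to signs.
If $F\geq0$, the norm is finite by \eqref{flux}.
If the norm is finite, then $u'\in L^2$, and \eqref{decay} shows that the non-increasing function $F$ tends to $0$.
If in addition $u(0)=0$, then the norm is zero.
Hence $u=0$ and, by \eqref{up}, $p=0$.

For the same reason the initial values of the solutions with $u(a)=0$ form the graph of a matrix $m_a(\la)$, and $m_a$ is a Herglotz-Nevanlinna function.
These solutions have $F\geq0$ on $[0,a]$.
So any limit of the graphs as $a\to\infty$ is a $d$-dimensional space of initial values of solutions with finite norm.
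It follows that the space of all such initial values is the graph of $m(\la)=\lim m_a(\la)$.
The last identity follows by applying \eqref{decay} to the Wronskian.
\end{proof}

We call $m$ the \emph{Weyl function} of $w$.
Let $(U,P)$ be the matrix solution with initial values $(\id,m(\la))$.
Applying Lemma \ref{l:weyl} on $[x,\infty)$ shows that $U(x,\la)$ is invertible and that $m(x,\la)=P(x,\la)U(x,\la)^{-1}$ is the Weyl function of the string restricted to $[x,\infty)$.
With the abbreviations
$$V=m(x,\la)-B(x),\qquad X=\Im m(x,\la)$$
equations \eqref{up} and \eqref{flux} give
\begin{equation}\label{ric}
U'=\la VU,\qquad m'=-\la(V^2+\ups),\qquad (U^*XU)'=-yU^*(V^*V+\ups)U.
\end{equation}
For $\la=iy$ we obtain in particular
\begin{equation}\label{energy}
\int U^{\prime*}U'+y^2\int U^*\ups U=y\Im m(iy).
\end{equation}

\subsection{Dependence on the coefficients}
We say that $w_n\to w$ if $\int\varphi w_n\to\int\varphi w$ for all continuous $\varphi$ with compact support in $[0,\infty)$.
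This topology is metrizable and the strings form a closed set of measures.
A set of strings is relatively compact if $\tr w([0,a])$ is bounded on it for every $a$.

\begin{lem}\label{l:cont}
If $w_n\to w$, then $m_n\to m$ locally uniformly in $\bb C_+$.
\end{lem}

\begin{proof}
Fix $\la\in\bb C_+$.
Let $(u_n,p_n)$ be solutions of finite norm for $w_n$ whose initial values are unit vectors.
By Gronwall's inequality they are locally uniformly bounded.
The functions $B_n$ are bounded in $L^2_{\rm loc}$ and converge weakly to $B$.
Hence the $u_n'$ are bounded in $L^2_{\rm loc}$ and the $p_n$ have locally bounded variation, uniformly in $n$.
Along a subsequence $u_n$ converges locally uniformly and $p_n$ pointwise.
We may therefore pass to the limit in
$$\phi_n(x)=\phi_n(0)+\la J^{-1}\int_{[0,x)}w_n\phi_n$$
whenever $x$ is not an atom of $w$.
The limit is a solution for $w$ with $F\geq0$, so its initial value lies in the graph of $m(\la)$.
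As this holds for every such sequence, $m_n(\la)\to m(\la)$.
For Herglotz-Nevanlinna functions pointwise convergence is locally uniform.
\end{proof}

Let $\mc N$ be the set of $d\times d$ Herglotz-Nevanlinna functions with $\lim_{y\downarrow0}ym(iy)=0$, that is, those whose measure has no atom at $0$.
It carries the topology of locally uniform convergence.

\begin{lem}\label{l:lim}
Every Weyl function belongs to $\mc N$ and satisfies
$$\lim_{y\to\infty}m(iy)/(iy)=\ups(\{0\}).$$
\end{lem}

\begin{proof}
For $r,s>0$ the string with coefficients $\hat B(x)=sB(sx/r)$ and $\hat\ups([0,x))=rs\,\ups([0,sx/r))$ has the Weyl function $s\,m(r\la)$.
If $r=s\to0$, it tends to the string $(B,\ups)=(0,0)$, whose Weyl function is $0$.
If $r=1/s\to\infty$, it tends to $(0,\ups(\{0\})\delta_0)$, whose Weyl function is $\la\ups(\{0\})$.
Now use Lemma \ref{l:cont}.
\end{proof}

The next lemma bounds the coefficients in terms of the Weyl function.

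\begin{lem}\label{l:apriori}
Let $a,y>0$ and $0<\theta<1$, and suppose that $y\|\Im m(iy)\|\leq\theta^2/a$.
Then
$$\tr\ups([0,a])\leq Cy^{-2},\qquad \|B\|_{L^2(0,a)}\leq C\big(|m(iy)|+y^{-1}\big),$$
where $C$ depends only on $a$, $\theta$, and $d$.
\end{lem}

\begin{proof}
By \eqref{energy} we have $\|U(x)-\id\|\leq\theta$ on $[0,a]$.
Hence $UU^*\geq(1-\theta)^2$ there, and the trace of \eqref{energy} gives the first bound.
From $B=(P-U'/\la)U^{-1}$ we get $|B|\leq C(|P|+|U'|/y)$.
Inserting this into $P'=BU'-\la\ups U$ yields
$$|P(x)|\leq|m(iy)|+Cy^{-1}+C\int_0^x|U'||P|.$$
Gronwall's inequality bounds $|P|$ by $C(|m(iy)|+y^{-1})$, and the second claim follows.
\end{proof}

\section{Existence}\label{s:exist}
\subsection{Rational Weyl functions}
A \emph{step string} is one for which $\ups$ consists of finitely many atoms and $B$ is piecewise constant with finitely many jumps.
Its Weyl function is rational.
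The converse is proved by a variant of the Stieltjes algorithm in which we remove only the largest possible \emph{scalar} length at each step.

\begin{lem}\label{l:rat}
Every rational $m\in\mc N$ is the Weyl function of exactly one string.
This is a step string, and it is a Krein string if $m$ is odd.
\end{lem}

\begin{proof}
Write
$$m(\la)=\la A_0+B_0+n_0(\la),\qquad n_0(\la)=\Gamma^*(H-\la)^{-1}\Gamma,$$
where $A_0\geq0$, $B_0$ is Hermitian, and $H$ is an invertible Hermitian matrix whose size $r$ is the sum of the ranks of the residues of $m$.
We use induction on $r$.
If $r=0$, the string $(B_0,A_0\delta_0)$ has the Weyl function $m$, and we set $\ell=\infty$.

If $r>0$, set $\ell=\|\Gamma\|^{-2}$ and $D=\id-\ell\,\Gamma\Gamma^*$.
Then $D\geq0$ and $\rank D<r$.
With $G=D^{1/2}H^{-1}D^{1/2}$ and $\Gamma_1=D^{1/2}H^{-1}\Gamma$ we have
$$n:=n_0(\id+\la\ell n_0)^{-1}=\Gamma^*(H-\la D)^{-1}\Gamma=\Gamma^*H^{-1}\Gamma+\la\Gamma_1^*(\id-\la G)^{-1}\Gamma_1.$$
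So $n$ is a rational function in $\mc N$, and the ranks of its residues add up to at most $\rank G<r$.
By induction there is a step string with Weyl function $n+B_0$.
Place it on $[\ell,\infty)$ and put $B=B_0$ and $\ups=A_0\delta_0$ on $[0,\ell)$.
On $(0,\ell)$ the function $p-B_0u$ is constant and $u$ is affine.
Therefore the new string has the Weyl function $\la A_0+B_0+n(\id-\la\ell n)^{-1}=m$.
If $m$ is odd, then $B_0=0$ and $n$ is odd, so we obtain a Krein string.

Now let $w$ be any string with Weyl function $m$.
Lemma \ref{l:lim} gives $\ups(\{0\})=A_0$.
Removing this atom and replacing $B$ by $B-B_0$ produces a string with Weyl function $n_0$.
We have $y\|\Im n_0(iy)\|\leq1/\ell$ for all $y>0$, and $n_0(iy)\to0$ as $y\to\infty$.
Lemma \ref{l:apriori}, applied with any $a<\ell$ and $y\to\infty$, shows that $\ups=0$ and $B=B_0$ on $(0,\ell)$.
If $r>0$, it follows that $m(\ell,\cdot)=n+B_0$, and the rest of $w$ is determined by induction.
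\end{proof}

\subsection{The general case}
We can now answer the first of our two questions.

\begin{thm}\label{t:exist}
For every $d\geq1$ the following statements hold.
\begin{enumerate}
\item The map $w\mapsto m$ takes the set of all strings continuously onto $\mc N$, and the set of Krein strings onto the set of odd functions in $\mc N$.
\item If the Weyl functions of a sequence of strings converge in $\mc N$, then the sequence has a convergent subsequence.
\item The functions which belong to exactly one string form a dense $G_\delta$ set in $\mc N$. Their strings form a dense $G_\delta$ set in the space of all strings.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $m_n\to m\in\mc N$ and let $a>0$.
Choose $y$ with $y\|\Im m(iy)\|<1/(4a)$.
The same inequality holds for $m_n$ when $n$ is large, so $\tr w_n([0,a])$ is bounded by Lemma \ref{l:apriori}.
This proves (2).

Any $m\in\mc N$ is a limit of rational functions in $\mc N$, which may be chosen odd if $m$ is odd.
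By Lemma \ref{l:rat} and (2) their strings have a limit point, and by Lemma \ref{l:cont} its Weyl function is $m$.
Limits of Krein strings are Krein strings.
Conversely, if $B=0$, then $(u,-p)$ is a solution for $-\la$, so $m$ is odd.
Together with Lemmas \ref{l:cont} and \ref{l:lim} this proves (1).

By (1) and (2) the set of all $m$ whose preimage has diameter at least $1/k$ is closed for each $k\in\bb N$.
So both sets in (3) are $G_\delta$ sets.
They contain the rational functions and the step strings, respectively, and are therefore dense.
\end{proof}

Every Herglotz-Nevanlinna function can be moved into $\mc N$ by a real translation.
Thus, up to such a translation, the $M$-function of any system treated in \cite[Section 5]{GW} is the Weyl function of a string.
Note also that, if $m$ has only one string, then the step strings of any rational approximations of $m$ converge to it.

\section{Special case: strings of finite energy}\label{s:energy}
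Write $\ups=S^2+\ups_s$, where $S\geq0$ is a function and $\ups_s$ is singular with respect to Lebesgue measure, and set $\zeta=B+iS$.
We say that the string is \emph{of class $H^1$ on $[0,a]$} if $\ups_s([0,a])=0$ and $\zeta$ agrees almost everywhere on $[0,a]$ with an $H^1$ function taking values in $\bb H$.
For $S>0$ define a positive quadratic form $Q_S$ on matrices by
$$Q_S(S\rho+\rho S)=\tfrac12\tr S^{-1}(\rho\rho^*+\rho^*\rho)=\tr S^{-1}\big((\Re\rho)^2+(\Im\rho)^2\big).$$
In an orthonormal eigenbasis of $S$ this reads
$$Q_S(\eta)=\sum_{j,k}\frac{|\eta_{jk}|^2}{2s_js_k(s_j+s_k)}.$$
The \emph{energy} of a string is $\mc E(w)=\int_0^\infty Q_S(\zeta')$ if the string is of class $H^1$ on every $[0,a]$, and $\mc E(w)=\infty$ otherwise.
Its spectral counterpart is the \emph{entropy} $\mc I(m)$, which is defined in Appendix \ref{app} along with the functions $\Phi$ and $K$.

\subsection{A step-by-step inequality}
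The two lemmas of this subsection require no regularity of the string.

\begin{lem}\label{l:type}
For each $a\geq0$ there is a number $h(a)$ such that $e^{-ih(a)\la}\det U(a,\la)$ is an outer function in $\bb C_+$.
Moreover,
$$h(a)=\lim_{y\to\infty}\int_0^a\tr X(x,iy)\,dx\leq\int_0^a\tr S.$$
\end{lem}

\begin{proof}
By \eqref{flux} the transfer matrix $T$ of $[0,a)$ is $iJ$-contractive for $\la\in\bb C_+$.
Hence the entries of $T$ and $T^{-1}$ are of bounded type there \cite{AD08}.
Being entire, each of them is an exponential $e^{-ic\la}$ times a function of the Smirnov class \cite{RR}.
The entries of $m$ and $m(a,\cdot)$ are in the Smirnov class, and in block notation
$$U(a)=T_{11}+T_{12}m,\qquad U(a)^{-1}=(T^{-1})_{11}+(T^{-1})_{12}\,m(a,\cdot).$$
This proves the first claim.
The formula for $h$ follows, since $\log|\det U(a,iy)|=-y\int_0^a\tr X$ by \eqref{ric}.
In particular, $h$ is non-decreasing.

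Fix a constant $\zeta_1=B_1+iS_1\in\bb H$ and put $\Xi=P-\zeta_1^*U=(m-\zeta_1^*)U$.
Then
$$\Xi'=\la(B-\zeta_1^*)\Xi-\la\Upsilon U,\qquad \Upsilon=(B-\zeta_1^*)^2+\ups,$$
and $\|U\Xi^{-1}\|\leq\|S_1^{-1}\|$.
For $\la=iy$ we integrate Liouville's formula for $\det\Xi$ from right to left over an interval $I=[x_1,x_2)$, using $\log|\det(\id+A)|\leq\sqrt d\,|A|$ at the atoms.
Since $\log|\det(m(x_j,iy)-\zeta_1^*)|=O(\log y)$, dividing by $y$ and letting $y\to\infty$ gives
$$h(x_2)-h(x_1)\leq|I|\tr S_1+\sqrt d\,\|S_1^{-1}\|\int_I|\Upsilon|.$$
Taking for $\zeta_1$ the best multiple of $i\id$, we get $h(x_2)-h(x_1)\leq C(|I|\tr w(I))^{1/2}$, so $h$ is absolutely continuous.
If $x$ is a Lebesgue point of $B$, $B^2$, and $\ups$, we take $B_1=B(x)$ and $S_1=(S(x)^2+\eps^2)^{1/2}$ and shrink $I$ to $x$.
This gives $h'(x)\leq\tr S_1+d\eps$.
Let $\eps\to0$.
\end{proof}

For $\la=iy$ we measure the deviation of $m$ from $\zeta$ by
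$$\rho(x)=y\big(m(x,iy)-\zeta(x)\big).$$
Since $V=iS+\rho/y$, the Riccati equation in \eqref{ric} becomes
\begin{equation}\label{ricy}
m(\cdot,iy)'=S\rho+\rho S-i\rho^2/y-iy\ups_s.
\end{equation}

\begin{lem}\label{l:step}
Suppose that, for some $x$, the boundary values of $\Im m(x,\cdot)$ are invertible almost everywhere.
Then for all $a,y>0$
$$yK(m,iy)\geq yK(m(a,\cdot),iy)+\int_{[0,a)}\Big(Q_X(X\rho+\rho X)+y^2\tr X^{-1}\ups_s\Big),$$
where $X=X(\cdot,iy)$.
Equality holds if $\ups$ has no atoms and $h(a)=\int_0^a\tr S$.
\end{lem}

\begin{proof}
For almost every real $\la$ the matrix $U(x,\la)$ has an invertible boundary value and $U^*XU$ does not depend on $x$.
So the assumption holds for all $x$, and $X>0$ in $\bb C_+$.
We take logarithms of determinants in $\Im m=(U^*XU)(a)$ and form the Poisson integral at $iy$.
By Lemma \ref{l:type} this gives
$$K(m,iy)=K(m(a,\cdot),iy)+\log\det\Im m(iy)-\log\det(U^*XU)(a,iy)-2yh(a).$$
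By the last equation in \eqref{ric} and the concavity of $\log\det$, the difference of the two logarithms is at least
$y\int_{[0,a)}\tr X^{-1}(V^*V+\ups)$, with equality in the absence of atoms.
Since $V=\Re V+iX$, we have
$$\tr X^{-1}(V^*V+S^2)-2\tr S=\tr X^{-1}\big((\Re V)^2+(X-S)^2\big).$$
As $\Re\rho=y\Re V$ and $\Im\rho=y(X-S)$, the right-hand side equals $y^{-2}Q_X(X\rho+\rho X)$.
It remains to use $h(a)\leq\int_0^a\tr S$.
\end{proof}

\subsection{The sum rule}
We prove the two inequalities separately.

\begin{lem}\label{l:upper}
If $\mc E(w)<\infty$, then $\mc I(m,\zeta(0))\leq\mc E(w)$.
\end{lem}

\begin{proof}
Suppose first that $\zeta$ is smooth and that it is constant on $[a,\infty)$.
Then $m(a,\cdot)=\zeta(a)$ and $K(m(a,\cdot),iy)=0$.
Let $\rho_\infty$ be the solution of $S\rho_\infty+\rho_\infty S=\zeta'$.
By \eqref{ricy} the difference $\sigma=\rho-\rho_\infty$ vanishes at $a$ and satisfies
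$$\sigma'=y(S\sigma+\sigma S)+O(1+|\sigma|^2).$$
Since $S$ is uniformly positive, integration from right to left gives $\sigma=O(1/y)$ uniformly on $[0,a]$.
Hence $X\to S$, $h(a)=\int_0^a\tr S$, and $y\Phi(m(iy),\zeta(0))\to0$ as $y\to\infty$.
The case of equality in Lemma \ref{l:step} shows that $yK(m,iy)\to\mc E(w)$.
By \eqref{mono} this means $\mc I(m,\zeta(0))=\mc E(w)$.

In general, we make $\zeta$ constant on $[n,\infty)$ and approximate it in $H^1$ by smooth functions.
This gives strings $w_n\to w$ of the previous kind with $\zeta_n(0)\to\zeta(0)$ and $\limsup\mc E(w_n)\leq\mc E(w)$.
The claim follows from Lemma \ref{l:cont} and the lower semicontinuity of $\mc I$.
\end{proof}

\begin{lem}\label{l:lower}
Let $w$ be any string and $\zeta_0\in\bb H$.
If $\mc I(m,\zeta_0)<\infty$, then $\mc E(w)\leq\mc I(m,\zeta_0)$ and $\zeta(0)=\zeta_0$.
\end{lem}

\begin{proof}
Write $m_y(x)=m(x,iy)$ and $\eta_y=X\rho+\rho X$.
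By \eqref{mono} and Lemma \ref{l:step} we have $m_y(0)\to\zeta_0$ as $y\to\infty$ and
\begin{equation}\label{bound}
\int_0^\infty Q_X(\eta_y)+y^2\int\tr X^{-1}\ups_s\leq\mc I(m,\zeta_0).
\end{equation}
Since $S=X-\Im\rho/y$, equation \eqref{ricy} gives
\begin{equation}\label{ricx}
m_y'=\eta_y+O(|\rho|^2/y)-iy\ups_s.
\end{equation}
Suppose $m_y$ takes values in a compact set $\mc K'\subset\bb H$ on an interval $I$.
Then \eqref{bound} gives $\|\rho\|_{L^2(I)}\leq C$ and $\tr\ups_s(I)\leq Cy^{-2}$, with $C$ depending only on $\mc K'$ and $\mc I(m,\zeta_0)$.
So the measure $m_y'$ has total variation at most $C(|I|^{1/2}+1/y)$ on $I$.
Taking for $\mc K'$ a compact neighborhood of a given set, and recalling that $m_y$ is left-continuous, we obtain the following statement.
\begin{itemize}
\item[$(*)$] For each compact $\mc K\subset\bb H$ there are a compact $\mc K'\subset\bb H$ and $\eps,y_0>0$ such that $m_y(x)\in\mc K$ and $y\geq y_0$ imply $m_y([x,x+\eps])\subset\mc K'$.
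\end{itemize}

Call $a>0$ good if $m_y([0,a])$ lies in a fixed compact subset of $\bb H$ for all large $y$.
By $(*)$ small numbers are good.
Let $a$ be good.
Then $\ups_s([0,a])=0$ and $m_y-\zeta=\rho/y\to0$ in $L^2(0,a)$.
By \eqref{ricx}, $m_y(x)=m_y(0)+\int_0^x\eta_y+O(1/y)$ uniformly on $[0,a]$, where $\eta_y$ is bounded in $L^2(0,a)$.
Hence $\zeta\in H^1(0,a)$, $m_y\to\zeta$ uniformly, and $\eta_y\to\zeta'$ weakly.
So the string is of class $H^1$ on $[0,a]$, $\zeta(0)=\zeta_0$, and \eqref{bound} gives
$$\int_0^aQ_S(\zeta')\leq\mc I(m,\zeta_0).$$

It remains to show that all numbers are good.
Suppose their supremum $a_*$ is finite, and let $s$ be the smallest or the largest eigenvalue of $S$.
Almost everywhere $s'$ is an eigenvalue of the compression of $S'$ to the corresponding eigenspace.
Hence $|(s^{-1/2})'|^2=|s'|^2/(4s^3)\leq Q_S(\zeta')$, and $s^{-1/2}$ has a finite limit at $a_*$.
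If this limit were $0$, we would have $s\geq c/(a_*-x)$, which is impossible since $S^2$ is integrable on $(0,a_*)$.
Thus $S$ and $S^{-1}$ are bounded on $[0,a_*)$, and consequently $\zeta'\in L^2(0,a_*)$.
Apply $(*)$ to a compact neighborhood $\mc K$ of the closure of $\zeta([0,a_*))$.
If $a>a_*-\eps$ is good, then so is $a+\eps$, a contradiction.
\end{proof}

\subsection{Uniqueness}
In the next theorem nothing is assumed about the strings beyond the point $a$, and nothing about the multiplicities of the eigenvalues of $S$.

\begin{thm}\label{t:local}
If two strings are of class $H^1$ on $[0,a]$ and have the same Weyl function, then they coincide on $[0,a]$.
\end{thm}

\begin{proof}
It suffices to show that they coincide on some interval $[0,\eps]$.
Indeed, if they coincide on $[0,x_1]$ with $x_1<a$, then their Weyl functions at $x_1$ agree and we may start again from there.
Below we assume $y\geq1$ and $0\leq x\leq a$, and all constants are independent of $x$ and $\la$.

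We begin with a reduction.
Let $w$ be one of the strings, and let $\hat w$ be obtained from it by continuing $\zeta$ as a constant beyond $a$.
Then $\hat w$ has finite energy, and so do its restrictions to $[x,\infty)$.
By Lemma \ref{l:upper} and \eqref{lines}, $\hat m(x,\la)$ stays in a compact subset of $\bb H$ and
\begin{equation}\label{h2}
\int_{\bb R}|\hat m(x,t+iy)-\zeta(x)|^2\,dt\leq C.
\end{equation}
The last equation in \eqref{ric} then shows that $\hat U(x,\ol)$ and $\hat P(x,\ol)$ are $O(e^{-cxy})$.
Since $w$ is uniformly positive definite on $[0,a]$, \eqref{flux} gives $\int_0^a(|U|^2+|P|^2)\leq C|m(\la)|$.
The Wronskian of the two solutions is constant on $[0,a]$ and equals $m(\la)-\hat m(\la)$.
Averaging it over $[a/2,a]$ gives $|m-\hat m|\leq Ce^{-cy}|m|^{1/2}$.
As $\hat m$ is bounded, this implies $|m-\hat m|\leq Ce^{-cy}$.

We may therefore assume that both strings, $w$ and $\tilde w$, are constant beyond $a$, and that the difference
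$$\delta(x,\la)=\tilde m(x,\la)-m(x,\la)$$
satisfies $|\delta(0,\la)|\leq Ce^{-c_0y}$ for some $c_0>0$.
Put $\eta=\tilde\zeta-\zeta$ and $\varrho=|m-\zeta|+|\tilde m-\tilde\zeta|$.
Subtracting the two Riccati equations and using $V=iS+O(\varrho)$ and $\tilde V=i\tilde S+O(\varrho)$, we get
\begin{equation}\label{delta}
\delta'=-\la(\tilde V\delta+\delta V)+i\la(\tilde S\eta+\eta S)+O(|\la|\varrho|\eta|).
\end{equation}
The imaginary part of the Riccati equation may be written in two ways,
\begin{align*}
X'&=-\la VX-X(\la V)^*-y(VV^*+S^2)\\
&=-X\la V-(\la V)^*X-y(V^*V+S^2).
\end{align*}
We use the first form for $\tilde X$ and the second for $X$ to differentiate
$$e=\tr\big(\delta^*\tilde X^{-1}\delta X^{-1}\big),$$
which is comparable to $|\delta|^2$.
The contributions of $-\la(\tilde V\delta+\delta V)$ cancel.
In the remaining term we replace $X$ and $\tilde X$ by $S$ and $\tilde S$, and find
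\begin{equation}\label{eprime}
e'=2\Re\Big(i\la\tr\delta^*(\eta S^{-1}+\tilde S^{-1}\eta)\Big)+O\big(y|\delta|^2+|\la|\varrho|\eta||\delta|\big).
\end{equation}

Now let $\mc G(x)=\int_{\bb R}e(x,t+iy)|\la|^{-2}\,dt$.
By \eqref{h2} the function $\delta-\eta$ belongs to the Hardy class $H^2$ of the half-plane above the line of integration.
Hence $(\delta-\eta)/\la$ has integral zero along this line, and
$$\lim_{R\to\infty}\int_{-R}^R\frac{\delta}{\la}\,dt=-i\pi\eta$$
boundedly in $x$.
We divide \eqref{eprime} by $|\la|^2$, integrate over $|t|\leq R$ and over $[0,x]$, and let $R\to\infty$.
The first term contributes the $x$-integral of
$$-2\pi\tr\big(\eta^*\eta S^{-1}+\eta^*\tilde S^{-1}\eta\big)\leq-c|\eta|^2.$$
By \eqref{h2} and the Cauchy-Schwarz inequality the error terms contribute at most the $x$-integral of $Cy\,\mc G+C|\eta|\mc G^{1/2}$.
Thus $\mc G(x)\leq\mc G(0)+C_1y\int_0^x\mc G$, and therefore
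$$\mc G(x)\leq Ce^{(C_1x-2c_0)y}.$$
Since $\delta/\la$ is in $H^2$ of the same half-plane, $|\delta(x,2iy)|^2\leq Cy\,\mc G(x)$.
As $y\to\infty$ the left-hand side tends to $|\eta(x)|^2$.
Hence $\eta(x)=0$ for $x<2c_0/C_1$.
\end{proof}

Lemmas \ref{l:upper} and \ref{l:lower}, Theorem \ref{t:exist}, and Theorem \ref{t:local} together give the following result.

\begin{thm}\label{t:sum}
Every string satisfies $\mc E(w)=\mc I(m)$, where both sides may be infinite.
The map $w\mapsto m$ is a bijection from the strings of finite energy onto the functions in $\mc N$ of finite entropy.
No string of infinite energy shares its Weyl function with a string of finite energy.
\end{thm}

\section{An example}\label{s:ex}
We now construct a Krein string which is not diagonal in any basis although its Weyl function is.

\subsection{Self-similar Krein strings}
For a Krein string without an atom at $0$ we put $\kappa=-\la^2>0$ and regard $U$ as a function of $x$ and $\kappa$.
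Then $U''=\kappa\ups U$.
Since $m$ is odd, Lemma \ref{l:lim} and the integral representation of $m$ give
$$N(\kappa):=-U'(0,\kappa)=-\la m(\la)=\int_{(0,\infty)}\frac{\kappa}{\kappa+t}\,d\nu(t)$$
with a non-negative matrix measure $\nu$.
For two such strings, Green's formula and \eqref{decay} show that
\begin{equation}\label{green}
N(\kappa)-\hat N(\hat\kappa)=\int\hat U(\cdot,\hat\kappa)^*(\kappa\ups-\hat\kappa\hat\ups)U(\cdot,\kappa)
\end{equation}
whenever the integral converges absolutely.

Let $\gamma=3/2$.
We consider the scalar string $\ups_0$ and the $2\times2$ strings $\ups_{\sigma,\tau}$ given by
$$\ups_0=\sum_{n\in\bb Z}2^n\delta_{2^n},\qquad
\ups_{\sigma,\tau}=\sum_{n\in\bb Z}2^n\big(\sigma\,e_1e_1^*\,\delta_{2^n}+v_\tau v_\tau^*\,\delta_{\gamma2^n}\big),$$
where $\sigma>\gamma$, $e_1=(1,0)^\top$, and $v_\tau=(\sin\tau,\cos\tau)^\top$.
They depend continuously on $(\sigma,\tau)$.
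All of them are self-similar:
\begin{equation}\label{self}
U(2x,\kappa)=U(x,4\kappa),\qquad N(4\kappa)=2N(\kappa),\qquad \nu(4E)=2\nu(E)
\end{equation}
for Borel sets $E$.

\begin{lem}\label{l:count}
Modulo multiplication by $4$, the measure $\nu$ of $\ups_{\sigma,\tau}$ is supported on at most two points, and the ranks of its atoms there add up to at most $2$.
For $\ups_0$ it is supported on one point.
\end{lem}

\begin{proof}
For a finite string $\sum_{j=1}^rv_jv_j^*\delta_{x_j}$ we have
$$U(x,\kappa)=\id-\kappa\sum_j\min(x,x_j)v_jv_j^*U(x_j,\kappa).$$
Hence $N(\kappa)=\kappa\Gamma^*(\id+\kappa G)^{-1}\Gamma$, where $\Gamma$ has the rows $v_j^*$ and $G$ is the Hermitian $r\times r$ matrix with entries $\min(x_j,x_k)v_j^*v_k$.
So the ranks of the atoms of its measure add up to at most $r$.

Let $\nu_{a,b}$ belong to the part of $\ups_{\sigma,\tau}$ with $a\leq n\leq b$.
By scaling, $\nu_{a-1,b-1}(4E)=2\nu_{a,b}(E)$.
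Let $I_1,\dots,I_k$ be open intervals whose multiples $4^jI_i$, $j\in\bb Z$, are pairwise disjoint, and put $r=\sum_i\rank\nu(I_i)$.
By Lemma \ref{l:cont} and the lower semicontinuity of the rank there is an $L$ such that $\sum_i\rank\nu_{a,b}(I_i)\geq r$ whenever $a\leq-L$ and $b\geq L$.
It follows that $\sum_i\rank\nu_{-M,M}(4^jI_i)\geq r$ for $|j|\leq M-L$.
Thus $r(2M-2L+1)\leq2(2M+1)$ for all $M\geq L$, so $r\leq2$.
For $\ups_0$ the same argument gives $r\leq1$, and $\nu\neq0$.
\end{proof}

We write $\psi$ and $N_0$ for the functions $U$ and $N$ of $\ups_0$.
By Lemma \ref{l:count} and \eqref{self} there are $A_0,t_0>0$ such that
$$N_0(\kappa)=A_0f(\kappa/t_0),\qquad\text{where}\quad f(s)=\sum_{n\in\bb Z}2^n\frac{s}{s+4^n}.$$
The string $\ups_{\sigma,0}$ is diagonal.
Its functions $U$ and $N$ have the diagonal entries
\begin{align*}
\psi_1(x)&=\psi(x,\sigma\kappa),& N_1(\kappa)&=N_0(\sigma\kappa),\\
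\psi_2(x)&=\psi(x/\gamma,\gamma\kappa),& N_2(\kappa)&=N_0(\gamma\kappa)/\gamma.
\end{align*}

\begin{lem}\label{l:deriv}
For fixed $\sigma>\gamma$ and $\kappa>0$ the function $N$ of $\ups_{\sigma,\tau}$ satisfies
$$N=\begin{pmatrix}N_1&0\\0&N_2\end{pmatrix}+\tau(\alpha N_1-\beta N_2)\begin{pmatrix}0&1\\1&0\end{pmatrix}+o(\tau)$$
as $\tau\to0$, where $\alpha$ and $\beta$ depend only on $\sigma$, and $\alpha\neq\beta$.
\end{lem}

\begin{proof}
For $a>0$ the function $\psi(\cdot,a)$ is positive, convex, and decreasing.
Hence
$$\psi(2^{n-1},a)\geq2^{n-1}|\psi'(2^n-,a)|\geq a2^{2n-1}\psi(2^n,a),$$
so $\psi$ decays faster than any power of $x$.
By \eqref{energy} and Lemma \ref{l:cont} the solutions $U$ of $\ups_{\sigma,\tau}$ are $O(1+\sqrt x)$ uniformly for small $\tau$, and they tend pointwise to $\diag(\psi_1,\psi_2)$ as $\tau\to0$.
We may therefore divide \eqref{green}, with $\hat\ups=\ups_{\sigma,0}$ and $\hat\kappa=\kappa$, by $\tau$ and pass to the limit.
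The derivative of $N$ at $\tau=0$ is off-diagonal, with both entries equal to
$$g=\kappa\sum_{n\in\bb Z}2^n\psi_1(\gamma2^n)\psi_2(\gamma2^n).$$
Put $a=\sigma\kappa$ and $b=\gamma\kappa$.
Since $\gamma2^n$ is the midpoint of $[2^n,2^{n+1}]$, on which $\psi_1$ is affine, \eqref{self} gives
$$\psi_1(\gamma2^n)=\tfrac12\big(\psi(2^n,a)+\psi(2^n,4a)\big),\qquad \psi_2(\gamma2^n)=\psi(2^n,b).$$
Using \eqref{green} with $\ups=\hat\ups=\ups_0$ we obtain
\begin{align*}
g&=\frac\kappa2\Big(\frac{N_0(a)-N_0(b)}{a-b}+\frac{N_0(4a)-N_0(b)}{4a-b}\Big)\\
&=\frac12\Big(\frac{N_1-\gamma N_2}{\sigma-\gamma}+\frac{2N_1-\gamma N_2}{4\sigma-\gamma}\Big).
\end{align*}
So $g=\alpha N_1-\beta N_2$ with
\begin{equation}\label{ab}
\alpha-\beta=\frac14\Big(\frac1{4\sigma-\gamma}-\frac1{\sigma-\gamma}\Big)<0.\qedhere
\end{equation}
\end{proof}

\subsection{Failure of uniqueness}
For $\sigma=6=4\gamma$ we have $N_1=3N_2$.
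By Lemma \ref{l:deriv} a small change of $\tau$ then has, to first order, the same effect on $N$ as a rotation of the whole string.
The intermediate value theorem turns this into an exact statement.

\begin{thm}\label{t:ex}
There are parameters $(\sigma,\tau)$ arbitrarily close to $(6,0)$, with $\tau\neq0$, such that $\ups_{\sigma,\tau}$ has the same Weyl function as a real Krein string which is an orthogonal sum of two scalar strings.
In particular, for every $d\geq2$ there are different real Krein strings with the same Weyl function.
\end{thm}

\begin{proof}
Put $t_*=t_0/\gamma$.
Since $f$ has poles, it is not a power, so $sf'(s)/f(s)$ is not constant on $(0,\infty)$.
We can therefore choose $\kappa_1,\kappa_2>0$ such that
$$\chi(t)=f(\kappa_1/t)/f(\kappa_2/t)$$
satisfies $\chi'(t_*)\neq0$.
Note that $\chi(4t)=\chi(t)$.
Let $I\subset(t_*/2,2t_*)$ be an open interval about $t_*$ on which $\chi$ is strictly monotone.

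The matrices $N(\kappa)$ of $\ups_{\sigma,\tau}$ are real and symmetric.
So $N(\kappa_1)$ and $N(\kappa_2)$ commute if and only if the upper right entry $\mc C(\sigma,\tau)$ of their commutator vanishes.
The function $\mc C$ is continuous by Lemma \ref{l:cont}, and Lemma \ref{l:deriv} gives
$$\lim_{\tau\to0}\frac{\mc C(\sigma,\tau)}{\tau}=(\alpha-\beta)\big(N_1(\kappa_1)N_2(\kappa_2)-N_2(\kappa_1)N_1(\kappa_2)\big).$$
The second factor has the sign of $\chi(6t_*/\sigma)-\chi(t_*)$, so it changes sign at $\sigma=6$.
The first is negative by \eqref{ab}.
Hence, for each small $\eps>0$ and all sufficiently small $\tau>0$, the numbers $\mc C(6\pm\eps,\tau)$ have opposite signs.
Thus $\mc C$ has zeros $(\sigma,\tau)$ with $\tau>0$ arbitrarily close to $(6,0)$.

For $(\sigma,\tau)=(6,0)$ the measure $\nu$ has an atom of rank two at $t_*$.
So $\nu(I)$ has rank two for all nearby parameters.
By Lemma \ref{l:count} this accounts for all of $\nu$, that is,
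$$N(\kappa)=A_1f(\kappa/t_1)+A_2f(\kappa/t_2)$$
with $t_1,t_2\in I$ and real symmetric matrices $A_1$, $A_2$.
At a zero of $\mc C$ we obtain
$$0=[N(\kappa_1),N(\kappa_2)]=f(\kappa_2/t_1)f(\kappa_2/t_2)\big(\chi(t_1)-\chi(t_2)\big)[A_1,A_2].$$
Hence $t_1=t_2$ or $[A_1,A_2]=0$.
In either case there is a real orthonormal basis in which $N(\kappa)$ is diagonal for all $\kappa$.

Applying Theorem \ref{t:exist} with $d=1$ to the two diagonal entries of the Weyl function gives a Krein string which is diagonal in this basis and has the same Weyl function as $\ups_{\sigma,\tau}$.
It differs from $\ups_{\sigma,\tau}$, because $e_1e_1^*$ and $v_\tau v_\tau^*$ do not commute for $0<\tau<\pi/2$.
For $d>2$ add the same $(d-2)\times(d-2)$ string to both as a direct summand.
\end{proof}

Conjugating $\ups_{\sigma,\tau}$ by the unitary matrices which are diagonal in the basis just found gives a whole circle of complex strings with this Weyl function.
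On every compact subinterval of $(0,\infty)$ the string $\ups_{\sigma,\tau}$ is a step string.
A comparison with Lemma \ref{l:rat} shows how little is needed for uniqueness to fail.

\appendix
\section{Herglotz-Nevanlinna functions}\label{app}
\subsection{Basic facts}
A $d\times d$ Herglotz-Nevanlinna function is an analytic function $m$ on $\bb C_+$ with $\Im m\geq0$.
It has a unique representation
$$m(\la)=\la A_0+B_0+\int\Big(\frac1{t-\la}-\frac t{1+t^2}\Big)d\mu(t),$$
where $A_0\geq0$, $B_0$ is Hermitian, and $\mu$ is a non-negative matrix measure with $\int(1+t^2)^{-1}d\mu<\infty$.
We have $\mu(\{0\})=-i\lim_{y\downarrow0}ym(iy)$.
The function is odd, that is, $m(-\ol)=-m(\la)^*$, if and only if $B_0=0$ and $\mu$ is even.
Its entries belong to the Smirnov class and have boundary values $m(t)$ for almost every real $t$.
Locally uniform convergence of such functions implies vague convergence of their measures.
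See \cite{GT,RR}.

\subsection{Entropy}
For $\Im\xi\geq0$ and $\zeta\in\bb H$ with $S=\Im\zeta$ define
$$\Phi(\xi,\zeta)=\log\frac{|\det(\xi-\zeta^*)|^2}{\det(2\Im\xi)\det(2\Im\zeta)}=-\log\det(\id-r^*r)\in[0,\infty],$$
where $r=S^{-1/2}(\xi-\zeta)(\xi-\zeta^*)^{-1}S^{1/2}$.
If $\zeta$ stays in a compact subset of $\bb H$ and $\Phi(\xi,\zeta)$ stays bounded, then $\xi$ stays in a compact subset of $\bb H$ and $\Phi(\xi,\zeta)$ is comparable to $|\xi-\zeta|^2$.
We set
$$\mc I(m,\zeta)=\frac1\pi\int_{\bb R}\Phi(m(t),\zeta)\,dt,\qquad \mc I(m)=\inf_{\zeta\in\bb H}\mc I(m,\zeta).$$
These are infinite unless $m$ takes values in $\bb H$, which we now assume.

Let $P_z$ be the Poisson measure on $\bb R$ for the point $z\in\bb C_+$ and put
$$K(m,z)=\log\det\Im m(z)-\int\log\det\Im m(t)\,dP_z(t).$$
The eigenvalues of $m-\zeta^*$ lie in $\bb C_+$, so $\det(m-\zeta^*)$ has a bounded argument and is outer.
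This gives
\begin{equation}\label{pois}
\int\Phi(m(t),\zeta)\,dP_z(t)=K(m,z)+\Phi(m(z),\zeta).
\end{equation}
The choice $\zeta=m(z)$ shows that $K\geq0$.
By monotone convergence,
\begin{equation}\label{mono}
yK(m,iy)+y\Phi(m(iy),\zeta)\ \uparrow\ \mc I(m,\zeta)\qquad\text{as }y\uparrow\infty.
\end{equation}
In particular, $\mc I(m,\zeta)$ can be finite only for $\zeta=\lim_{y\to\infty}m(iy)$.
Equation \eqref{pois} also implies, for $y>0$, that
\begin{equation}\label{lines}
y\,\Phi(m(t+iy),\zeta)\leq\mc I(m,\zeta),\qquad \frac1\pi\int_{\bb R}\Phi(m(t+iy),\zeta)\,dt\leq\mc I(m,\zeta).
\end{equation}
Finally, suppose $m_n\to m$ locally uniformly and $\zeta_n\to\zeta\in\bb H$.
Applying Fatou's lemma to the second inequality in \eqref{lines}, first as $n\to\infty$ and then as $y\downarrow0$, shows that $\mc I(m,\zeta)\leq\liminf\mc I(m_n,\zeta_n)$.

\end{document}
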